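\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ftp}{\mathscr{F}_{\Theta^\perp}}

\title{Translation-Invariant Estimates for General\\ Constant Coefficient Operators and Systems}
\author{Claude}
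\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all constant coefficient equations and systems $P(D)u=f$ that can be solved with the estimate
\[
\norm{u}_{L^2(D_r)}\le C\sqrt{d_rd_s}\,\norm{f}_{L^2(D_s)}
\]
of Bl{\aa}sten and Sylvester. Here $d_r$ and $d_s$ are the diameters, or the mean projection lengths, of the region of observation and of the support of $f$. The condition is that, for every $\eps>0$, the set where the least singular value of the symbol is below $\eps$ contains no ball of radius greater than $K\eps$. The best $C$ is comparable to the best $K$. The same method characterizes the systems that satisfy the Agmon--H\"ormander estimate, and finds the best constant in a bounded region for every scalar operator. For the Helmholtz equation, the estimate fails if sets are measured by their intersections with lines, but holds if the lines are replaced by Lipschitz graphs of arbitrarily small slope.
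\end{abstract}

\section{Introduction}

The classical $L^2$ estimates for an equation $P(D)u=f$ with real characteristics single out an origin. Agmon \cite{Agmon} used powers of $1+|x|^2$ as weights, and Agmon and H\"ormander \cite{AH} found the endpoint norms
\[
\norm{f}_{\mathcal B}=\sum_{j\ge0}2^{j/2}\norm{f}_{L^2(A_j)},\qquad
\norm{u}_{\mathcal B^*}=\sup_{j\ge0}2^{-j/2}\norm{u}_{L^2(A_j)},
\]
where $A_0$ is the unit ball and $A_j=\{2^{j-1}\le|x|<2^j\}$. Norms with better behavior under dilations appear in \cite{KPV} and \cite{Syl}. Bl{\aa}sten and Sylvester \cite{BS} removed the origin altogether, constructing solutions with
\begin{equation}\label{eq:main}
\norm{u}_{L^2(D_r)}\le C\sqrt{d_rd_s}\,\norm{f}_{L^2(D_s)}.
\end{equation}
Here $f$ vanishes outside $D_s$, the solution does not depend on $D_r$, and $d_r,d_s$ are lengths that measure the bounded open sets $D_r,D_s\subset\R^n$.

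Their main theorem concerns two classes of scalar operators. The first is the real second order operators with no real double characteristics. The second is the operators whose complex characteristic variety is nonsingular and satisfies two further \emph{admissibility} conditions. They leave open the case of complex second order operators, whether simple characteristics suffice in higher order, whether the first admissibility condition is automatic, and the case of systems such as Maxwell's equations. We answer these questions by giving a necessary and sufficient condition for \eqref{eq:main}.

We first have to say how sets are measured. For a unit vector $\Theta$ and a bounded open set $\Omega$, let
\begin{equation}\label{eq:d}
\ell_\Theta(\Omega)=\mu_1\{x\cdot\Theta\mid x\in\Omega\},\qquad
d(\Omega)=\int_{\mathbb S^{n-1}}\ell_\Theta(\Omega)\,d\Theta ,
\end{equation}
where $\mu_1$ is Lebesgue measure and the sphere has mass one. The \emph{mean projection length} $d$ is invariant under rigid motions and scales like a length. It equals the Euclidean diameter for a ball and never exceeds it. It is subadditive, so it remains small for a few small sets that lie far apart. For $\delta\ge0$ we also let
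\begin{equation}\label{eq:lambda}
\lambda_\delta(\Omega)=\sup_{\Theta,\gamma}\ \mu_1\{t\mid t\Theta+\gamma(t)\in\Omega\},
\end{equation}
where $\gamma:\R\to\Theta^\perp$ has Lipschitz constant at most $\delta$. Then $\lambda_0\le\lambda_\delta\le C_nd$ for $\delta\le1$. Unless we say otherwise, $d_r=d(D_r)$ and $d_s=d(D_s)$.

Let $D=-i\nabla$, and let $P$ be a $p\times q$ matrix of complex polynomials of degree at most $N$, where $N\ge1$. For real $\xi$, set
\[
\sigma(\xi)=\min_{|v|=1}|P(\xi)^*v|,\qquad
K(P)=\sup_{\xi\in\R^n,\ t>0}\ \frac{t}{\sup_{B(\xi,t)}\sigma}.
\]
In the scalar case $\sigma=|P|$. The following statement collects our main results, which are proved as Theorems \ref{th:main}, \ref{th:local} and \ref{th:curves}.

\begin{theorem*}
\begin{enumerate}
\item The system $P(D)u=f$ can be solved with the estimate \eqref{eq:main}, for all $D_s$ and $f\in L^2(D_s)$, if and only if $K(P)<\infty$. The best constant satisfies
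\[
c_1K(P)\le C\le c_2K(P),
\]
where $c_1,c_2>0$ depend only on $n,N,p,q$. The same is true with Euclidean diameters in place of $d$.
\item Every nonconstant scalar equation can be solved in a ball of radius $L$ with the estimate \eqref{eq:main}. The best constant is comparable to the supremum that defines $K(P)$, restricted to $t\ge1/L$.
\item Let $n\ge2$, and let $P$ be scalar, elliptic and real valued, with real zeros but no real double characteristics. Then \eqref{eq:main} holds with $\lambda_\delta$ in place of $d$ for every $\delta>0$, and fails for $\delta=0$.
\end{enumerate}
\end{theorem*}

For a nonconstant scalar operator, $K(P)<\infty$ means that
\begin{equation}\label{eq:loj}
|P(\xi)|\ge c\,\dist\big(\xi,\{\zeta\in\C^n\mid P(\zeta)=0\}\big),\qquad\xi\in\R^n,
\end{equation}
for some $c>0$. We will see that this is also equivalent to the Agmon--H\"ormander estimate $\norm{u}_{\mathcal B^*}\le C\norm{f}_{\mathcal B}$, for which \cite{AH} and \cite[Section 14.3]{H} give sufficient conditions. In order two, with complex coefficients allowed, \eqref{eq:loj} holds exactly when there is no real double characteristic. In order three it can fail even when $\nabla P$ has no complex zeros.

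The third statement requires a comment. In \cite{BS} the word \emph{diameter} is defined to mean $\lambda_0$. The proof of Lemma 2.1 there, however, bounds the projections of a set by its diameter, which is valid for the Euclidean diameter but not for $\lambda_0$. We therefore read the results of \cite{BS} as estimates in terms of projections, and in this form they are special cases of the first statement. With $\lambda_0$, the Helmholtz estimate would imply the Mizohata--Takeuchi conjecture for the sphere. That conjecture is true for radial weights \cite{BRV}, and an analogue holds for planar sets of bounded complexity \cite{HWZ}. In general it was disproved by Cairo \cite{Cairo}, and it fails by a power \cite{CFKOZZ}. The negative half of the third statement is an adaptation of Cairo's example. The positive half shows that an arbitrarily small change in the definition of $\lambda_0$ restores the estimate.

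We take from \cite{Syl,BS} the reduction to ordinary differential equations in mixed norms. The new step is the decomposition of the source. We use a partition of unity by rational functions built from logarithmic derivatives, and control it with an inequality from linear systems theory \cite{BD,GCP}. Any orthonormal basis then provides enough directions, and no information about the geometry of the characteristic variety is needed.

\section{The Helmholtz case}

We outline the method for $P(\xi)=|\xi|^2-k^2$ with $k>0$. It rests on the identity
\begin{equation}\label{eq:helm}
\frac1P=\sum_{j=1}^n\frac{\xi_j}{|\xi|^2+k^2}\cdot\frac{\partial_jP}{P}\ -\ \frac1{|\xi|^2+k^2}.
\end{equation}
In the $j$th term, freeze all variables except $\tau=\xi_j$. The second factor becomes
\[
\frac1{\tau-\tau_0}+\frac1{\tau+\tau_0},
\]
where $\pm\tau_0$ are the roots of $P$ on the line. Each fraction inverts a first order ordinary differential operator, by convolution with a kernel bounded by one. The residues equal one, so nothing is lost when the roots collide.

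The first factor is $\tau/(\tau^2+s^2)$ for some $s\ge k$, and its kernel has $L^1$ norm $1/s$. The product therefore has a kernel bounded by $2/k$. The last term of \eqref{eq:helm} has a kernel bounded by $1/(2k)$ on each of these lines. Lemma \ref{lem:mixed} below turns these bounds into \eqref{eq:main} with $C=C_n/k$.

For a general symbol we need two things. One is a substitute for \eqref{eq:helm} with bounded rational coefficients. The other is an $L^1$ bound for the kernels of those coefficients, which we can no longer compute. Section \ref{sec:mult} supplies both.

\section{Mixed norms}

Fix a unit vector $\Theta$, and write $x=t\Theta+x'$ and $\xi=\tau\Theta+\xi'$ with $x',\xi'\in\Theta^\perp$. Let $\ftp$ be the unitary Fourier transform in $x'$. As in \cite{BS}, we use the norms
\[
\norm{g}_{\Theta(r,2)}=\Big(\int_{\Theta^\perp}\norm{g(\cdot,\xi')}_{L^r(dt)}^2\,d\xi'\Big)^{1/2}.
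\]
The operator with Fourier multiplier $m$ is denoted by $m(D)$. The next lemma is \cite[Lemma 2.1]{BS}, stated in terms of projections.

\begin{lemma}\label{lem:mixed}
Let $m\in L^\infty(\R^n)$. Suppose that, for almost every $\xi'$, the one dimensional multiplier $b(\tau)=m(\tau\Theta+\xi')$ satisfies $\norm{b(D)g}_{L^\infty}\le A\norm{g}_{L^1}$ for all $g\in L^1\cap L^2(\R)$. Then, for $f\in L^2(D_s)$,
\[
\norm{m(D)f}_{L^2(D_r)}\le A\sqrt{\ell_\Theta(D_r)\ell_\Theta(D_s)}\,\norm{f}_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $u=m(D)f$. Plancherel's formula in $x'$ and the Cauchy--Schwarz inequality in $t$ give
\[
\norm{u}_{L^2(D_r)}\le\sqrt{\ell_\Theta(D_r)}\,\norm{\ftp u}_{\Theta(\infty,2)},\qquad
\norm{\ftp f}_{\Theta(1,2)}\le\sqrt{\ell_\Theta(D_s)}\,\norm{f}_{L^2}.
\]
By hypothesis, $\norm{\ftp u}_{\Theta(\infty,2)}\le A\norm{\ftp f}_{\Theta(1,2)}$.
\end{proof}

\begin{remark}
To compare \eqref{eq:d} and \eqref{eq:lambda}, let $\delta\le1$ and let $\Theta'$ make an angle less than $\pi/8$ with $\Theta$. The function $\Theta'\cdot(t\Theta+\gamma(t))$ increases at rate at least $1/2$. Hence $\mu_1\{t\mid t\Theta+\gamma(t)\in\Omega\}\le2\ell_{\Theta'}(\Omega)$, and integration over $\Theta'$ gives $\lambda_\delta\le C_nd$.
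\end{remark}

\section{Fourier multiplier estimates}\label{sec:mult}

A rational function has \emph{degree at most $N$} if it is a quotient of two complex polynomials of degree at most $N$. On $\R^n$ it is defined almost everywhere, and its complex conjugate is again rational. We include a length $\rho$ in our estimates, to allow for symbols that do not decay at infinity.

\begin{definition}
For $\rho\ge0$ and a measurable function $h:\R^n\to[0,\infty]$, let
\[
\kappa_\rho(h)=\sup_{\xi\in\R^n,\ t>0}\ \frac{\essinf_{B(\xi,t)}h}{\rho+1/t}.
\]
\end{definition}

Note that $\kappa_\rho$ is monotone in $h$, and that $K(P)=\kappa_0(1/\sigma)$. The main result of this section is a multiplier theorem in which only the modulus of the multiplier appears.

\begin{theorem}\label{th:mult}
Let $m$ be a scalar rational function of degree at most $N$, bounded almost everywhere on $\R^n$ by a polynomial. For every $\rho\ge0$, every orthonormal basis $\Theta_1,\dots,\Theta_n$, and every $f\in L^2(D_s)$,
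\begin{equation}\label{eq:frame}
\norm{m(D)f}_{L^2(D_r)}\le C\kappa_\rho(|m|)\Big(\rho+\sum_{j=1}^n\sqrt{\ell_{\Theta_j}(D_r)\ell_{\Theta_j}(D_s)}\Big)\norm{f}_{L^2},
\end{equation}
where $C=C_nN^{2n+2}$. Consequently,
\begin{equation}\label{eq:mult}
\norm{m(D)f}_{L^2(D_r)}\le nC\kappa_\rho(|m|)\big(\rho+\sqrt{d_rd_s}\big)\norm{f}_{L^2}.
\end{equation}
\end{theorem}

We begin with two lemmas in one variable. The first is known \cite{BD,GCP}, and we include its short proof.

\begin{lemma}\label{lem:BD}
Let $a$ be a rational function of degree at most $\nu$ that is bounded on $\R$. Then $a(D)$ is convolution with a measure of total variation at most $(2\nu+1)\norm{a}_\infty$.
\end{lemma}

\begin{proof}
Partial fractions give $a(D)g=a(\infty)g+h*g$. On $t>0$, the function $h$ belongs to the span $V$ of the functions $t^le^{izt}$, where $z$ is a pole of $a$ in the upper half plane and $l$ is less than its order. The space $V\subset L^2(0,\infty)$ is invariant under the shifts $t\mapsto t+s$, $s>0$. Let $e_1,\dots,e_{\nu_+}$ be an orthonormal basis of $V$.

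Consider the Hankel operator $Hg(s)=\int_0^\infty h(s+t)g(t)\,dt$ on $L^2(0,\infty)$. It acts by reflecting $g$, applying $a(D)$, and restricting to $s>0$. Hence $\norm{H}\le\norm{a}_\infty$. Expanding $h(s+\cdot)$ in the basis, we find
\[
h(s+t)=\sum_{l=1}^{\nu_+}(H\overline{e_l})(s)\,e_l(t),\qquad s,t>0.
\]
Set $s=t$ and integrate. The Cauchy--Schwarz inequality gives $\frac12\int_0^\infty|h|\le\nu_+\norm{a}_\infty$. The negative half line is treated in the same way, using the $\nu_-$ poles in the lower half plane, and $\nu_++\nu_-\le\nu$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $a$ be as in Lemma \ref{lem:BD}, and let $F\not\equiv0$ be a polynomial in one variable of degree at most $N$. If $b=aF'/F$ is bounded on $\R$, then
\[
\norm{b(D)g}_{L^\infty}\le N(2\nu+1)\norm{a}_\infty\norm{g}_{L^1},\qquad g\in L^1\cap L^2(\R).
\]
\end{lemma}

\begin{proof}
We have $b=\sum_ka/(\tau-\tau_k)$, where the $\tau_k$ are the roots of $F$, repeated according to multiplicity. If $\tau_k$ is not real, the kernel of $1/(\tau-\tau_k)$ equals $\pm ie^{i\tau_kt}$ on the half line where this exponential decays, and vanishes on the other. It is bounded by one, so by Lemma \ref{lem:BD} the $k$th term maps $L^1$ to $L^\infty$ with norm at most $(2\nu+1)\norm{a}_\infty$.

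If $\tau_k$ is real, then $a(\tau_k)=0$ because $b$ is bounded. Thus $a/(\tau-\tau_k-i\eta)$ converges boundedly almost everywhere to $a/(\tau-\tau_k)$ as $\eta\to0$. The operators converge strongly on $L^2$, and the bound persists.
\end{proof}

We now return to $\R^n$, and take $\Theta_1,\dots,\Theta_n$ as coordinate directions. Write $m=F_1/F_2\not\equiv0$. Let $\mathscr A$ be the set of all derivatives $\partial^\alpha F_1$ and $\partial^\alpha F_2$, $|\alpha|\ge0$, that do not vanish identically. It has $J\le2(N+1)^n$ elements. Let $Z\subset\R^n$ be the union of their zero sets, and define, outside $Z$,
\[
g_{F,j}=\frac{\partial_jF}{F}\quad(F\in\mathscr A),\qquad
\Gamma^2=\sum_{F,j}|g_{F,j}|^2,\qquad W^2=\rho^2+\Gamma^2 .
\]

\begin{lemma}\label{lem:log}
If $\kappa_\rho(|m|)<\infty$, then $0<|m|\le13\sqrt n\,\kappa_\rho(|m|)\,W$ outside $Z$.
\end{lemma}

\begin{proof}
Fix $\xi\notin Z$. Then $|\partial_jF(\xi)|\le\Gamma(\xi)|F(\xi)|$ for every $F\in\mathscr A$. By induction, $|\partial^\alpha F_i(\xi)|\le\Gamma(\xi)^{|\alpha|}|F_i(\xi)|$ for all $\alpha$ and $i=1,2$. Let $t$ satisfy $3\sqrt n\,\Gamma(\xi)t\le1$. For $|\eta|<t$, Taylor's formula gives
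\[
|F_i(\xi+\eta)-F_i(\xi)|\le(e^{1/3}-1)|F_i(\xi)|\le\tfrac12|F_i(\xi)|.
\]
Hence $|m|\ge|m(\xi)|/3$ on $B(\xi,t)$, and so $|m(\xi)|\le3\kappa_\rho(|m|)(\rho+1/t)$. Let $1/t$ decrease to $3\sqrt n\,\Gamma(\xi)$, and use $\rho+\Gamma\le\sqrt2\,W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mult}]
We may assume that $m\not\equiv0$ and that $\kappa=\kappa_\rho(|m|)$ is finite. Suppose first that $m$ is bounded. Since $W>0$ outside $Z$, the functions $\rho^2/W^2$ and $|g_{F,j}|^2/W^2$ form a partition of unity. Multiplying it by $m$ gives
\begin{equation}\label{eq:decomp}
m=\rho\,a_0+\sum_{F,j}a_{F,j}\,\frac{\partial_jF}{F},\qquad
a_0=\frac{m\rho}{W^2},\qquad a_{F,j}=\frac{m\,\overline{g_{F,j}}}{W^2}.
\end{equation}
Every term in \eqref{eq:decomp} is bounded by $|m|$. By Lemma \ref{lem:log}, the coefficients $a_0$ and $a_{F,j}$ are bounded by $13\sqrt n\,\kappa$. Multiplying $\overline{g_{F,j}}$ and $W^2$ by $\prod_{F'\in\mathscr A}|F'|^2$ shows that $a_{F,j}$ is rational of degree at most $\nu=(2J+1)N$.

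By Plancherel's formula, the first term has norm at most $13\sqrt n\,\kappa\rho$ on $L^2$. Almost every line in the direction $\Theta_j$ meets $Z$ in a finite set, and on such a line the term indexed by $(F,j)$ satisfies the hypotheses of Lemma \ref{lem:ode}. Lemma \ref{lem:mixed} therefore applies to this term, with $\Theta=\Theta_j$ and $A=13\sqrt n\,N(2\nu+1)\kappa$. Summing over $F$ and $j$ proves \eqref{eq:frame}.

If $m$ is not bounded, apply this result to $m_\eps=m/(1+\eps^2|m|^2)$. This function is bounded, has degree at most $2N$, and satisfies $|m_\eps|\le|m|$. By dominated convergence, $m_\eps(D)f\to m(D)f$ as distributions, so the estimate passes to the limit.

Finally, the left side of \eqref{eq:frame} does not depend on the basis. Averaging over the orthogonal group and applying the Cauchy--Schwarz inequality gives \eqref{eq:mult}.
\end{proof}

\section{Estimates for operators and systems}

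Let $P$ be a $p\times q$ matrix of polynomials, and let $Q$ be a matrix of polynomials with $q$ columns, both of degree at most $N$. In this section $C$ and $c$ denote positive constants that depend only on $n$, $N$ and the sizes of the matrices, and $|\cdot|$ is the operator norm of a matrix. We set
\[
K_\rho(P)=\kappa_\rho(1/\sigma),\qquad \Delta=\det(PP^*),\qquad M=P^*(PP^*)^{-1}.
\]
Thus $K_0=K$. The matrix $M$ is defined when $\Delta\not\equiv0$. It is then a rational right inverse of $P$, with $|M|=1/\sigma$. If $K_\rho(P)$ is finite for some $\rho$, then $K_1(P)$ is finite and $\Delta\not\equiv0$.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item Suppose that $K_1(P)<\infty$. For every $f\in L^2(D_s)$ there is a solution $u\in L^2_{loc}(\R^n)$ of $P(D)u=f$ such that, for all $D_r$ and all $\rho\ge0$,
\begin{equation}\label{eq:upper}
\norm{u}_{L^2(D_r)}\le CK_\rho(P)\big(\rho+\sqrt{d_rd_s}\big)\norm{f}_{L^2}.
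\end{equation}
More generally, for every $Q$, the same solution satisfies
\begin{equation}\label{eq:upperQ}
\norm{Q(D)u}_{L^2(D_r)}\le C\kappa_\rho(|QM|)\big(\rho+\sqrt{d_rd_s}\big)\norm{f}_{L^2}.
\end{equation}
\item Conversely, let $\rho\ge0$, and let either $Q=I$ or $p=q$. Suppose that for every $S>0$ and $f\in C_0^\infty(B(0,S))$ there is a distribution $u$ with $P(D)u=f$ and
\begin{equation}\label{eq:hyp}
\norm{Q(D)u}_{L^2(B(0,R))}\le A(\rho+S)\sqrt{R/S}\,\norm{f}_{L^2}\qquad\text{for all }R\ge S.
\end{equation}
Then $\Delta\not\equiv0$ and $\kappa_\rho(|QM|)\le CA$. For $Q=I$ this says that $K_\rho(P)\le CA$.
\end{enumerate}
\end{theorem}

An estimate of the form \eqref{eq:upper} or \eqref{eq:upperQ}, with either $d$ or the Euclidean diameter, implies \eqref{eq:hyp} with twice the constant. The case $\rho=0$, $Q=I$ is therefore the first statement in the introduction. For the converse we need a ball on which a given rational function is well behaved.

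\begin{lemma}\label{lem:ball}
Let $F_1,\dots,F_k$ be nonzero polynomials of degree at most $\nu$. Every real ball of radius $t$ contains a point $\xi_1$ such that
\[
|F_i(\zeta)-F_i(\xi_1)|\le\tfrac12|F_i(\xi_1)|\qquad\text{for all $i$ and all }\zeta\in\C^n,\ |\zeta-\xi_1|\le c't,
\]
where $c'>0$ depends only on $n,k,\nu$.
\end{lemma}

\begin{proof}
Rescale to the unit ball, and normalize $\max_{|\xi|\le1/2}|F_i|=1$. Normalized polynomials form a compact set, and a product of nonzero polynomials is nonzero. Hence there is a point $\xi_1$, with $|\xi_1|\le1/2$, at which $\prod|F_i|\ge c''(n,k,\nu)>0$. Each $|F_i(\xi_1)|$ is then at least $c''$. The gradients of the $F_i$ are uniformly bounded on the complex unit ball, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For the first part, let $u_\eps=R_\eps(D)f$, where
\begin{equation}\label{eq:reg}
R_\eps=P^*(PP^*+\eps^2)^{-1}=MS_\eps,\qquad S_\eps=PP^*(PP^*+\eps^2)^{-1}.
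\end{equation}
Then $|R_\eps|\le1/(2\eps)$ and $|S_\eps|\le1$, and $S_\eps\to I$ almost everywhere as $\eps\to0$. The entries of $QR_\eps$ are bounded by a polynomial, and they are rational of degree bounded independently of $\eps$. They are also dominated by $|QM|$. Theorem \ref{th:mult}, applied to each entry, shows that $u_\eps$ satisfies \eqref{eq:upperQ}.

The case $Q=I$, $\rho=1$ shows that $u_\eps$ is bounded in $L^2_{loc}$. Let $u$ be its weak limit along a sequence $\eps\to0$. Since $P(D)u_\eps=S_\eps(D)f\to f$ in $L^2$, we have $P(D)u=f$. The estimates pass to the limit by lower semicontinuity.

We turn to the second part. If $\Delta\equiv0$, there is a nonzero polynomial row vector $V$ with $VP=0$. Solvability would then force $V(D)f=0$ for all test functions $f$, which is false. So $m=QM$ is defined, and we may assume that $m\not\equiv0$. We claim that
\begin{equation}\label{eq:normal}
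m^*mP=m^*Q .
\end{equation}
If $p=q$, this follows from $M=P^{-1}$. If $Q=I$, both sides equal $(PP^*)^{-1}P$.

The function $v=Q(D)u$ is tempered by \eqref{eq:hyp}. Multiplying \eqref{eq:normal} by $\Delta^2$ gives an identity of polynomial matrices, and applying it to $u$ gives $(\Delta^2m^*m)(D)f=(\Delta^2m^*)(D)v$. Thus
\begin{equation}\label{eq:fourier}
m^*m\hat f=m^*\hat v\qquad\text{on }\{\Delta\ne0\}.
\end{equation}

Fix a ball $B$ of radius $t$. Apply Lemma \ref{lem:ball} to $\Delta$ and to the nonzero entries of $\Delta m$, and let $\tau=c't/2$. On the complex ball $|\zeta-\xi_1|<2\tau$, every entry of $m$ is holomorphic, with modulus within a factor of three of its modulus at $\xi_1$. Choose a coordinate vector $e\in\C^p$ so that
\[
\Lambda:=|m(\xi_1)e|\ge p^{-1/2}|m(\xi_1)|\ge p^{-1/2}\essinf_B|m| .
\]
Fix an even function $0\le\psi\in C_0^\infty(B(0,1))$ with $\norm{\psi}_{L^2}=1$. Then $\hat\psi\ge c$ on the unit ball. Define $f$ and $\phi$ by
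\[
f(x)=\tau^{n/2}e^{i\xi_1\cdot x}\psi(\tau x)\,e,\qquad
\hat\phi(\xi)=\tau^{-n/2}\psi\Big(\frac{\xi-\xi_1}\tau\Big)\,m(\xi)e .
\]
By \eqref{eq:fourier},
\[
\langle v,\phi\rangle=\int\psi(\eta)\hat\psi(\eta)\,|m(\xi_1+\tau\eta)e|^2\,d\eta\ge c\Lambda^2 .
\]
On the other hand, Cauchy's estimates for $me$ and integration by parts give
\[
|\phi(x)|\le C\Lambda\tau^{n/2}(1+\tau|x|)^{-n-1}.
\]
We split $\R^n$ into dyadic shells and use \eqref{eq:hyp} with $S=1/\tau$ and $R=2^k/\tau$, obtaining
\[
|\langle v,\phi\rangle|\le CA(\rho+1/\tau)\Lambda\sum_{k\ge0}2^{k/2}2^{-k(n/2+1)} .
\]
Hence $\essinf_B|m|\le CA(\rho+1/t)$. Since $B$ was arbitrary, $\kappa_\rho(|m|)\le CA$.
\end{proof}

For scalar symbols we will often use the equivalence of norms
\begin{equation}\label{eq:norms}
c\sup_{B(\xi,t)}|P|\le\sum_\alpha t^{|\alpha|}|\partial^\alpha P(\xi)|\le C\sup_{B(\xi,t)}|P| .
\end{equation}

\begin{corollary}\label{cor:AH}
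A system $P(D)u=f$ can be solved for all $f\in\mathcal B$, with $\norm{u}_{\mathcal B^*}\le A\norm{f}_{\mathcal B}$ for some $A$, if and only if $K_1(P)<\infty$. For nonconstant scalar $P$, this is equivalent to $K(P)<\infty$ and to \eqref{eq:loj}.
\end{corollary}

\begin{proof}
If $K_1(P)<\infty$, apply \eqref{eq:upper} with $\rho=1$ to the restrictions of $f$ to the shells $A_j$, and sum. Conversely, the Agmon--H\"ormander estimate bounds the left side of \eqref{eq:hyp}, for $Q=I$, by $CA\sqrt{(1+R)(1+S)}\norm{f}_{L^2}$. This gives \eqref{eq:hyp} with $\rho=1$.

Let $P$ be scalar and nonconstant. By \eqref{eq:norms}, $\sup_{B(\xi,t)}|P|\ge c_Pt$ for $t\ge1$. So only $t\le1$ matters for the finiteness of $K$ and $K_1$, and there the two quotients are comparable.

Finally, let $r(\xi)$ be the distance in \eqref{eq:loj}. Factoring $P$ on lines through $\xi$ gives $|P|\le2^N|P(\xi)|$ on $B(\xi,r(\xi))$. Hence $r(\xi)\le2^NK(P)|P(\xi)|$ whenever $K(P)$ is finite. Conversely, by Lemma \ref{lem:ball}, every ball of radius $t$ contains a point with $r(\xi_1)\ge c't$. So \eqref{eq:loj} implies $K(P)<\infty$.
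\end{proof}

The next proposition shows that our solution depends linearly on $f$ and commutes with translations. It also shows that, for Hermitian symbols, the estimates hold for the solutions selected by limiting absorption.

\begin{proposition}\label{prop:lap}
Suppose that $K_1(P)<\infty$. Let $R_\eps$ be given by \eqref{eq:reg}, or let $P(\xi)$ be Hermitian and $R_\eps=(P\mp i\eps)^{-1}$. Then $R_\eps(D)f$ converges weakly in $L^2_{loc}$ as $\eps\downarrow0$, for every $f\in L^2(D_s)$. The limit solves $P(D)u=f$ and satisfies \eqref{eq:upper} and \eqref{eq:upperQ}.
\end{proposition}

\begin{proof}
In the Hermitian case $R_\eps=MS_\eps$ with $S_\eps=P(P\mp i\eps)^{-1}$. Again $|S_\eps|\le1$ and $S_\eps\to I$ almost everywhere. The proof of Theorem \ref{th:main} therefore applies, and only the existence of the limit is in question.

Summing \eqref{eq:upper} over dyadic shells gives, uniformly in $\eps$,
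\[
|\langle R_\eps(D)f,g\rangle|\le CK_1(P)\|\hat f\|_{H^1}\|\hat g\|_{H^1}.
\]
By density, it suffices to prove convergence when $\hat f$ and $\hat g$ are continuous, piecewise linear and compactly supported. The real and imaginary parts of $\langle R_\eps(D)f,g\rangle$ are then integrals in $\xi$ of semialgebraic functions of $(\eps,\xi)$. By a theorem of Comte, Lion and Rolin \cite{CLR}, such an integral, when it converges, is a polynomial in globally subanalytic functions of $\eps$ and their logarithms. Functions of this kind are definable in an o-minimal structure \cite{DM}, and hence are monotone for small $\eps>0$. Our integrals are bounded, so they converge.
\end{proof}

\section{Estimates in a bounded region}

When $K(P)=\infty$, the constant in \eqref{eq:main} has to grow with the size of the region in which we solve. For scalar operators we can determine this growth, with no hypothesis on the characteristics. Let
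\[
K^L(P)=\sup_{\xi\in\R^n,\ t\ge1/L}\ \frac{t}{\sup_{B(\xi,t)}|P|}.
\]
By \eqref{eq:norms}, this is finite for every nonconstant $P$. It increases to $K(P)$ as $L\to\infty$.

\begin{theorem}\label{th:local}
Let $P$ be a nonconstant scalar polynomial of degree at most $N$, and let $B$ be a ball of radius $L$. For every open $D_s\subset B$ and $f\in L^2(D_s)$ there is a solution of $P(D)u=f$ in $B$ such that, for all open $D_r\subset B$,
\[
\norm{u}_{L^2(D_r)}\le C(n,N)K^L(P)\sqrt{d_rd_s}\,\norm{f}_{L^2}.
\]
No constant smaller than $c(n,N)K^L(P)$ has this property.
\end{theorem}

The proof follows H\"ormander's theory of local solvability \cite[Chapter X]{H}. The next lemma replaces his comparison of $P(D)$ with the operators $(\partial^\alpha P)(D)$.

\begin{lemma}\label{lem:step}
Let $B$ be a unit ball, and let $F\not\equiv0$ have degree at most $N$. For $v\in L^2(B)$ there is a $w$ with $F(D)w=(\partial_jF)(D)v$ in $B$ and
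\[
\norm{w}_{L^2(\Omega)}\le C(n,N)\sqrt{d(\Omega)}\,\norm{v}_{L^2(B)}\qquad\text{for all open }\Omega\subset B.
\]
\end{lemma}

\begin{proof}
Let $m=\partial_jF/F$. Every ball of radius $t$ has a chord in the $j$th direction, longer than $t$, on which $F\not\equiv0$. Some point of this chord has distance at least $t/(2N)$ from all the roots of $F$ on the complex line, and there $|m|\le2N^2/t$. Thus $\kappa_0(|m|)\le2N^2$.

Extend $v$ by zero, and let $w_\eps=m_\eps(D)v$ with $m_\eps=m/(1+\eps^2|m|^2)$. By Theorem \ref{th:mult}, $w_\eps$ satisfies the estimate. Moreover, $F(D)w_\eps=(\partial_jF)(D)v_\eps$, where $\hat v_\eps=\hat v/(1+\eps^2|m|^2)\to\hat v$ in $L^2$. Any weak limit of $w_\eps$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Translating, and replacing $P(\xi)$ by $LP(\xi/L)$, we may assume that $B=B(0,1)$. Let
\[
\widetilde P^2=\sum_\alpha|\partial^\alpha P|^2,\qquad m_\alpha=\overline{\partial^\alpha P}/\widetilde P^2,\qquad v_\alpha=m_\alpha(D)f .
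\]
Then $f=\sum_\alpha(\partial^\alpha P)(D)v_\alpha$ and $|m_\alpha|\le1/\widetilde P$. We have $\kappa_0(1/\widetilde P)\le CK^1(P)$. For balls of radius $t\ge1$ this follows from $\widetilde P\ge|P|$. For smaller balls it follows from $1/\widetilde P\le CK^1(P)$, which is a consequence of \eqref{eq:norms}. Theorem \ref{th:mult} now gives
\[
\norm{v_\alpha}_{L^2(\Omega)}\le CK^1(P)\sqrt{d(\Omega)d_s}\,\norm{f}_{L^2}.
\]
Set $u_0=v_0$. If $\alpha\ne0$ and $\partial^\alpha P\not\equiv0$, we apply Lemma \ref{lem:step} $|\alpha|$ times, removing one derivative from $\partial^\alpha P$ each time. This produces $u_\alpha$ with $P(D)u_\alpha=(\partial^\alpha P)(D)v_\alpha$ in $B$ and
\[
\norm{u_\alpha}_{L^2(D_r)}\le C\sqrt{d_r}\,\norm{v_\alpha}_{L^2(B)}\le CK^1(P)\sqrt{d_rd_s}\,\norm{f}_{L^2}.
\]
The sum of the $u_\alpha$ is the required solution.

Conversely, suppose that the estimate holds with constant $A$. For $t\ge1$, take $D_r=D_s=B(0,1/t)$ and $f=e^{i\xi\cdot x}\psi(tx)$, with a fixed nonzero $\psi\in C_0^\infty(B)$. Leibniz's rule and \eqref{eq:norms} give
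\[
\norm{f}_{L^2}^2=\langle u,P(D)^*f\rangle\le\frac{CA}t\,\sup_{B(\xi,t)}|P|\ \norm{f}_{L^2}^2 .
\]
Hence $K^1(P)\le CA$.
\end{proof}

\section{Lines and Lipschitz curves}

In this section $P$ is scalar and $n\ge2$. We ask whether $d$ can be replaced by the smaller lengths $\lambda_\delta$ of \eqref{eq:lambda}.

\begin{theorem}\label{th:curves}
\begin{enumerate}
\item Suppose that some bounded set of real zeros of $P$ is not contained in a finite union of hyperplanes. Then there is no constant for which $P(D)u=f$ can always be solved with the estimate \eqref{eq:main} and $d_r=\lambda_0(D_r)$, $d_s=\lambda_0(D_s)$.
\item Suppose that $P$ is nonconstant, elliptic and real valued, with no real double characteristics. For every $\delta>0$, the solution $u=\lim_{\eps\downarrow0}(P(D)-i\eps)^{-1}f$ satisfies
\[
\norm{u}_{L^2(D_r)}\le C(P,\delta)\sqrt{\lambda_\delta(D_r)\lambda_\delta(D_s)}\,\norm{f}_{L^2(D_s)} .
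\]
\end{enumerate}
\end{theorem}

In the second part, the real zeros of $P$, if there are any, form a smooth compact hypersurface. The first part then applies as well. This is the case for the Helmholtz equation.

The Riesz product in the next lemma is a form of the weight used by Cairo \cite{Cairo}. We need no quantitative bound, so the frequencies can be chosen by general position.

\begin{lemma}\label{lem:riesz}
Suppose that $Z\subset\R^n$ is not contained in a finite union of hyperplanes. For every $J\ge n$ there are distinct points $\xi_1,\dots,\xi_J\in Z$ such that $w(x)=\prod_j(1+\cos(\xi_j\cdot x))$ satisfies
\[
\sup_{\mathrm{lines}\ l}\ \int_{l\cap B(0,R)}w\le3^nR\qquad\text{for all large }R.
\]
\end{lemma}

\begin{proof}
For $c\in\{-1,0,1\}^J$, let $\xi(c)=\sum c_j\xi_j$, and let $|c|$ be the number of nonzero entries of $c$. Then
\begin{equation}\label{eq:riesz}
w(x)=\sum_c2^{-|c|}e^{i\xi(c)\cdot x}.
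\end{equation}
If $c^1,\dots,c^n$ are linearly independent, then $\det(\xi(c^1),\dots,\xi(c^n))$ is a nonzero polynomial in $\xi_1,\dots,\xi_J$. By the Cauchy--Binet formula it is affine in each $\xi_j$ separately. We can therefore choose $\xi_1,\xi_2,\dots$ in $Z$ successively, avoiding finitely many hyperplanes at each step, so that the points are distinct and none of these determinants vanishes.

By compactness there is an $\eta>0$ such that, for every unit vector $\Theta$, the set $\{c\mid|\Theta\cdot\xi(c)|<\eta\}$ contains no $n$ independent vectors. This set lies in a subspace of dimension $n-1$, so it has at most $3^{n-1}$ elements. Integrate \eqref{eq:riesz} over a chord in the direction $\Theta$. These terms contribute at most $2R\cdot3^{n-1}$, and the others at most $2\cdot3^J/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curves}, first part]
Suppose that the estimate holds with constant $A$. Let $B=B(0,R)$ and $\phi\in C_0^\infty(B)$, and let $\Omega\subset B$ be open. Take $D_r=B$, $D_s=\Omega$ and $f=\mathbf 1_\Omega\phi$. The identity $\langle f,\phi\rangle=\langle u,P(D)^*\phi\rangle$ gives
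\[
\int_\Omega|\phi|^2\le2A^2R\,\lambda_0(\Omega)\norm{P(D)^*\phi}_{L^2}^2 .
\]

We pass from sets to weights. Given a continuous $w$ on $\overline B$ with $0\le w\le1$, let
\[
\Omega_k=\{x\in B\mid2\dist(k|x|^2,\mathbb Z)<w(x)\}.
\]
Along a line, $|x|^2=a^2+t^2$. As $k\to\infty$, the function $k|x|^2$ becomes equidistributed modulo one on every closed interval avoiding $t=0$, uniformly in $a$. Since $w$ is uniformly continuous, $\mu_1(l\cap\Omega_k)\to\int_{l\cap B}w$ uniformly in $l$. In the same way, polar coordinates give $\int_{\Omega_k}|\phi|^2\to\int w|\phi|^2$. Thus
\begin{equation}\label{eq:MT}
\int w|\phi|^2\le2A^2R\,\Big(\sup_l\int_{l\cap B}w\Big)\norm{P(D)^*\phi}_{L^2}^2 .
\end{equation}
By homogeneity, \eqref{eq:MT} holds for every continuous $w\ge0$.

Apply Lemma \ref{lem:riesz} to the given bounded set of zeros. Let
\[
\phi(x)=\psi(x/R)\sum_{j=1}^Je^{i\xi_j\cdot x},
\]
where $\psi\in C_0^\infty(B(0,1))$ is fixed and $\norm{\psi}_{L^2}=1$. As $R\to\infty$, the Riemann--Lebesgue lemma removes all terms with nonzero frequency. The coefficients in \eqref{eq:riesz} are positive, and those with $c=e_k-e_j$, $j\ne k$, equal $1/4$. Hence
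\[
\lim_{R\to\infty}R^{-n}\int w|\phi|^2\ge\frac{J(J-1)}4 .
\]
Since $P(\xi_j)=0$ and the $\xi_j$ are distinct, Leibniz's rule gives
\[
\lim_{R\to\infty}R^{2-n}\norm{P(D)^*\phi}_{L^2}^2\le C\sum_j|\nabla P(\xi_j)|^2\le C'J,
\]
with $C'$ independent of $J$. Now \eqref{eq:MT} yields $J(J-1)\le8\cdot3^nA^2C'J$, which is false for large $J$.
\end{proof}

For the second part we use a positive commutator argument. The multiplier is a smoothed version of the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}. Mizohata--Takeuchi estimates for weights arranged along nearly flat hypersurfaces appear in \cite{CIW}. For $0<\eta\le1$, let $\varphi(x)=c_n\eta^n(1+\eta|x|)^{-n-1}$, normalized to have integral one.

\begin{lemma}\label{lem:width}
Let $w=\mathbf 1_{D_r}/\lambda_\delta(D_r)+\mathbf 1_{D_s}/\lambda_\delta(D_s)$, where $\delta>0$. For every unit vector $\Theta$ there is a $C^1$ function $\omega$ with bounded gradient and $-2\le\omega\le0$, such that $U=\Theta\cdot\nabla\omega$ satisfies $U\ge w*\varphi$ and
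\begin{equation}\label{eq:width}
|\omega(x)-\omega(y)|\le(1+\delta^{-1})|x-y|(1+\eta|x-y|)^{n+1}\sqrt{U(x)U(y)} .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
\omega_0(x)=\sup_\gamma\int_{-\infty}^0w(x+t\Theta+\gamma(t))\,dt ,
\]
where $\gamma:\R\to\Theta^\perp$ has Lipschitz constant at most $\delta$ and $\gamma(0)=0$. This function is lower semicontinuous by Fatou's lemma, and $0\le\omega_0\le2$. Let $z=\Theta+z'$, with $z'\in\Theta^\perp$ and $|z'|\le\delta$. Prolonging curves by a segment gives
\[
\omega_0(x+sz)\ge\omega_0(x)+\int_0^sw(x+tz)\,dt,\qquad s>0.
\]
So $z\cdot\nabla\omega_0\ge w$ in the sense of distributions.

Set $\omega=\omega_0*\varphi-2$. Then $z\cdot\nabla\omega\ge w*\varphi$ for all such $z$, which implies $U\ge w*\varphi$ and $|\nabla\omega|\le(1+\delta^{-1})U$. The function $U$ is the convolution of a positive measure with $\varphi$, so it inherits from $\varphi$ the inequality $U(x+y)\le(1+\eta|y|)^{n+1}U(x)$. Integrating $\nabla\omega$ from $x$ to $y$ gives \eqref{eq:width}.
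\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curves}, second part]
The limit exists by Proposition \ref{prop:lap} and Example \ref{ex:simple} below. It suffices to estimate $u_\eps=(P(D)-i\eps)^{-1}f$ uniformly for $0<\eps\le1$.

Let $\xi_0$ be a real zero of $P$, and write $\nabla P(\xi_0)=b\Theta$ with $b>0$ and $|\Theta|=1$. Fix a real $\beta\in C_0^\infty(\R^n)$ equal to one on the unit ball, and let
\[
h(\xi)=\beta\Big(\frac{\xi-\xi_0}\eta\Big)\big(P(\xi)-b\Theta\cdot(\xi-\xi_0)\big).
\]
The functions $\eta^{-2}h(\xi_0+\eta\,\cdot)$, $0<\eta\le1$, are bounded in $C_0^\infty$. So the kernel $k$ of $h(D)$ satisfies
\[
\int|k(x)|\,|x|(1+\eta|x|)^{n+1}\,dx\le C_P\eta .
\]
Fix $\eta$ so that $C_P\eta(1+\delta^{-1})\le b/2$, and take $w,\omega,U$ from Lemma \ref{lem:width}. By \eqref{eq:width} and Young's inequality,
\begin{equation}\label{eq:comm}
|\langle[\omega,h(D)]v,v\rangle|\le\frac b2\int U|v|^2,\qquad v\in L^2 .
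\end{equation}

Let $\chi\in C_0^\infty(B(\xi_0,\eta))$, and set $v=\chi(D)u_\eps$ and $g=\chi(D)f$. Then
\[
\big(b\Theta\cdot(D-\xi_0)+h(D)-i\eps\big)v=g .
\]
Pair this equation with $\omega v$ and take imaginary parts. Since $h$ is real and $\omega\le0$, \eqref{eq:comm} gives
\[
\operatorname{Im}\langle g,\omega v\rangle=\frac b2\int U|v|^2+\frac1{2i}\langle[\omega,h(D)]v,v\rangle-\eps\int\omega|v|^2\ge\frac b4\int U|v|^2 .
\]
As $|\omega|\le2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:energy}
\int U|v|^2\le\frac{64}{b^2}\int\frac{|g|^2}U .
\end{equation}
Schwartz kernels are dominated by multiples of $\varphi$, and $v$ has Fourier support in a fixed ball. Therefore $|v|\le C\varphi*|v|$ and $|g|\le C\varphi*|f|$, and so
\[
|v|^2\le C\varphi*|v|^2,\qquad|g|^2\le C(\varphi*w)\big(\varphi*(|f|^2/w)\big).
\]
Combining these with \eqref{eq:energy} and $U\ge w*\varphi$, we obtain $\int w|v|^2\le C\int_{D_s}|f|^2/w$. By the definition of $w$, this gives the desired estimate for $v$.

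The real zero set of $P$ is compact, so we can choose finitely many such cutoffs $\chi$ whose sum equals one near it. The rest of $u_\eps$ is $m_\eps(D)f$, where $m_\eps=(1-\sum\chi)/(P-i\eps)$. By ellipticity, $m_\eps$ is a symbol of order $-1$, uniformly in $\eps$. Its kernel is therefore bounded by $C|x|^{1-n}$. In polar coordinates about $x$,
\[
\int_\Omega|x-y|^{1-n}\,dy\le C_n\lambda_0(\Omega).
\]
Schur's test bounds this last piece by $C\sqrt{\lambda_0(D_r)\lambda_0(D_s)}\norm{f}_{L^2}$, and the proof is complete.
\end{proof}

\section{Examples}

\begin{example}\label{ex:simple}
Let $P$ be scalar and nonconstant, with
\begin{equation}\label{eq:simple}
\inf_{\R^n}\big(|P|+|\nabla P|\big)>0 .
\end{equation}
By \eqref{eq:norms}, $\sup_{B(\xi,t)}|P|\ge c_Pt$ for $t\le1$, and the top order term gives the same bound for $t\ge1$. Thus $K(P)<\infty$.

Condition \eqref{eq:simple} holds for elliptic symbols with no real double characteristics, and for the symbol $\xi_1^2\xi_2^2-1$ studied in \cite{BS}. It also holds for the simply characteristic symbols of \cite[Section 14.3]{H} when zero is not a critical value. Complex singularities of $P$ play no role.
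\end{example}

\begin{example}
A nonconstant complex symbol of degree at most two has $K(P)<\infty$ if and only if it has no real double characteristic. At a real double characteristic $\xi_0$, we have $\sup_{B(\xi_0,t)}|P|=O(t^2)$, so $K(P)=\infty$.

For the converse, write $P=\xi\cdot A\xi+2b\cdot\xi+c$ with $A$ symmetric. The set $\{A\xi+b\mid\xi\in\R^n\}$ is closed, so \eqref{eq:simple} holds if it omits zero. Otherwise we translate $\xi$ to make $b=0$, and then $c\ne0$. Both $P$ and $\nabla P$ are invariant under translation by the real kernel of $A$. On its orthogonal complement, $|\nabla P(\xi)|$ is comparable to $|\xi|$. Since $P(0)\ne0$, \eqref{eq:simple} follows.
\end{example}

\begin{example}
Condition \eqref{eq:simple} is not necessary. For Broughton's polynomial $P=\xi_1^2\xi_2-\xi_1$ \cite{Br}, both $P$ and $\nabla P$ tend to zero along $2\xi_1\xi_2=1$ as $\xi_1\to0$. However, $(\partial_1P)^2-2P\,\partial_1^2P=1$. Multiplying by $t^2$ and using \eqref{eq:norms} gives $t\le C\sup_{B(\xi,t)}|P|$. Hence $K(P)<\infty$.
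\end{example}

\begin{example}
Let $P(\xi)=A(\xi)-kI$, where $k>0$ and $A(\xi)=\sum A_j\xi_j$ is a Hermitian $p\times p$ matrix whose rank is constant for real $\xi\ne0$. Maxwell's equations in any homogeneous medium with positive definite permittivity and permeability can be put in this form. The eigenvalues may cross, as they do in a biaxial crystal. Weighted estimates in crystal optics are classical; see \cite{Ta}.

The nonzero eigenvalues of $A(\theta)$, for $|\theta|=1$, have modulus at least some $c_A>0$. A ball of radius $t$ contains a segment of length $t$ on a ray $\{s\theta\}$. On this ray the eigenvalues of $P$ are $s\mu_j-k$, where the $\mu_j$ are the eigenvalues of $A(\theta)$. Some $s$ in the segment has distance at least $t/(4p)$ from all the numbers $k/\mu_j$, $\mu_j\ne0$. There $\sigma\ge\min(k,c_At/(4p))$. Hence $K_{1/k}(P)$ is bounded independently of $k$, and the limiting absorption solutions satisfy
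\[
\norm{u}_{L^2(D_r)}\le C_A\big(k^{-1}+\sqrt{d_rd_s}\big)\norm{f}_{L^2(D_s)} .
\]
If $A(\xi)$ is invertible for $\xi\ne0$, as for the Dirac system, the same argument shows that the term $k^{-1}$ can be omitted. If it is not, as for Maxwell's equations, then $\sigma\le k$ everywhere. In that case $K(P)=\infty$, and the term cannot be omitted.
\end{example}

\begin{example}[Non-Example]
The absence of double characteristics is not sufficient in order three. Let
\[
P(\xi)=\xi_1^2+\xi_3(\xi_1\xi_2-1),\qquad\nabla P=(2\xi_1+\xi_2\xi_3,\ \xi_1\xi_3,\ \xi_1\xi_2-1).
\]
The gradient has no zeros in $\C^3$. At the point $(1/s,s,0)+\eta$,
\[
P=(s^{-1}+\eta_1)^2+\eta_3(s\eta_1+s^{-1}\eta_2+\eta_1\eta_2).
\]
This is $O(s^{-2})$ for $|\eta|\le s^{-3/2}$ and large $s$. Hence $K(P)\ge cs^{1/2}$ for all large $s$, and both \eqref{eq:main} and the Agmon--H\"ormander estimate fail.
\end{example}

\begin{example}[Non-Example]
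In the plane, let $P=(\xi_1\xi_2-1)^2+\xi_1^4$. This polynomial has no real zeros, and $P$ and $\nabla P$ have no common complex zeros. But $P=O(s^{-4})$ on the disc of radius $s^{-3}$ about $(1/s,s)$, so $K(P)=\infty$.

This also shows that the first condition in \cite[Definition 6.10]{BS} does not follow from nonsingularity, contrary to the expectation expressed there. On the line $(0,s)+\tau(1,1)$, $s\in\R$, the symbol is
\[
\big((1+i)\tau^2+s\tau-1\big)\big((1-i)\tau^2+s\tau-1\big).
\]
It never has a double root, so that condition would require a uniform lower bound for its derivative at the roots. At the two roots near $1/s$, however, the derivative is $O(1/s)$.
\end{example}

\section{Conclusions}

Whether a constant coefficient system satisfies \eqref{eq:main} is decided by one number, $K(P)$, which also gives the best constant up to a factor depending only on the dimensions and the degree. Real double characteristics are the only obstruction for scalar operators of order two. In higher order there can be a further obstruction at infinity. Because the constants are uniform over all symbols of a given degree, the dependence on physical parameters can be read from the symbol.

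Two questions remain. Theorem \ref{th:curves} replaces $d$ by $\lambda_\delta$ only for real valued elliptic symbols. We do not know whether this can be done whenever $K(P)<\infty$, since our commutator estimate requires a smooth compact characteristic set. We also have not determined the optimal dependence on the degree in Theorem \ref{th:mult}, and we expect that the power $N^{2n+2}$ can be lowered considerably.

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 2 (1975), 151--218.

\bibitem{AH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, \emph{J. Analyse Math.} 30 (1976), 1--38.

\bibitem{ACP} G. Alberti, M. Cs\"ornyei and D. Preiss, Differentiability of Lipschitz functions, structure of null sets, and other problems, \emph{Proceedings of the International Congress of Mathematicians} 2010, Vol. III, 1379--1394.

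\bibitem{BRV} J. A. Barcel\'o, A. Ruiz and L. Vega, Weighted estimates for the Helmholtz equation and some applications, \emph{J. Funct. Anal.} 150 (1997), 356--382.

\bibitem{BS} E. Bl{\aa}sten and J. Sylvester, Translation-invariant estimates for operators with simple characteristics, arXiv:1607.06214.

\bibitem{BD} S. Boyd and J. Doyle, Comparison of peak and RMS gains for discrete-time systems, \emph{Systems Control Lett.} 9 (1987), 1--6.

\bibitem{Br} S. A. Broughton, Milnor numbers and the topology of polynomial hypersurfaces, \emph{Invent. Math.} 92 (1988), 217--241.

\bibitem{Cairo} H. Cairo, A counterexample to the Mizohata--Takeuchi conjecture, arXiv:2502.06137.

\bibitem{CFKOZZ} H. Cairo, I. Gottlieb Fenves, V. Kova\v c, I. Oliveira, D. Zakharov and R. Zhang, Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces, arXiv:2611.22465.

\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, Some sharp inequalities of Mizohata--Takeuchi-type, \emph{Rev. Mat. Iberoam.} 40 (2024), 1387--1418.

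\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, \emph{Illinois J. Math.} 44 (2000), 884--888.

\bibitem{DM} L. van den Dries and C. Miller, On the real exponential field with restricted analytic functions, \emph{Israel J. Math.} 85 (1994), 19--56.

\bibitem{GCP} K. Glover, R. F. Curtain and J. R. Partington, Realisation and approximation of linear infinite-dimensional systems with error bounds, \emph{SIAM J. Control Optim.} 26 (1988), 863--898.

\bibitem{HWZ} J. Hao, R. Wang and R. Zhang, Global Mizohata--Takeuchi for indicator weights of bounded complexity in $\R^2$, arXiv:2610.27659.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Small solutions to nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 255--288.

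\bibitem{Syl} J. Sylvester, An estimate for the free Helmholtz equation that scales, \emph{Inverse Probl. Imaging} 3 (2009), 333--351.

\bibitem{Ta} H. Tamura, The principle of limiting absorption for propagative systems in crystal optics with perturbations of long-range class, \emph{Nagoya Math. J.} 84 (1981), 169--193.

\end{thebibliography}

\end{document}
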